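\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\td}{\widetilde}
\newcommand{\bL}{\underline{L}}
\newcommand{\bD}{\overline{D}}
\newcommand{\snabla}{{\slash\!\!\!\nabla}}
\newcommand{\CE}{{C\!E}}
\newcommand{\CH}{{C\!H}}
\newcommand{\LE}{{L\!E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1:} (\emph{#2})}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Conformal Energy]{A Short Proof of Conformal Energy Bounds and Decay on Non-Trapping, Radiating Spacetimes}
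\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oliver's theorem on linear waves in time-dependent, weakly asymptotically flat spacetimes of dimension $1+3$. The theorem derives three estimates from non-trapping and local energy decay: a conformal energy bound, the same bound after one commutation, and pointwise decay at the rates $t^{-3/2}$ in the interior and $t^{-1}$ along outgoing cones. The proof rests on one flat multiplier identity, an average in time which makes positivity of the energy unnecessary, and a local elliptic estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a smooth Lorentzian metric on $[0,\infty)\times\mathbb{R}^3$, with coordinates $(t,x)$ and $r=|x|$. We suppose that the slices $t=const$ are uniformly spacelike, that is, $g^{00}\approx-1$ and $g_{ij}\xi^i\xi^j\approx|\xi|^2$. This paper concerns the decay of solutions to:
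\begin{equation}\label{wave}
\Box_g\phi\ =\ F\ .
\end{equation}
Oliver \cite{O} showed that the conformal energy bound of Morawetz \cite{Mor}, and the decay rates that go with it, follow from local energy decay for a large class of metrics. These may stay far from Minkowski space near the origin, need not settle down as $t\to\infty$, and approach flat space only at a rate $r^{-\delta}$. Our purpose is to prove his main theorem by a shorter and more elementary argument. No lemma of \cite{O} is used.

\subsection{Decay assumptions on the metric}

\begin{assum}[Normalized coordinates]\label{coords}
There are constants $0<\gamma<\delta$ and a function $u(t,x)$, smooth for $r>0$ and with $u_t>0$, which have the properties below. We write $(\partial_u,\td\partial_x)$ for the derivatives in the \emph{Bondi coordinates} $(u,x)$, and for a fixed $C>1$ we set:
\[
\tau_-=\jap{u}\ ,\qquad \tau_+=C+u+2r\ ,\qquad \tau_0=\tau_-/\tau_+\ ,\qquad \tau=\tau_+/\jap{r}\ ,\qquad \omega=x/r\ .
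\]
\begin{enumerate}[i)]
\item $u=t-r$ if $t<1$, or $r<\frac12t$, or $r>2t$. Elsewhere $|\nabla_{t,x}(u-t+r)|\lesssim r^{-\delta}$.
\item (Exterior). Let $\eta^{uu}=0$, $\eta^{ui}=-\omega^i$, $\eta^{ij}=\delta^{ij}$ and $d=|\det g_{\alpha\beta}|$, in Bondi coordinates. For $r\geqslant\max\{\frac12t,1\}$ each of the functions:
\begin{equation}\label{ext}
g^{\alpha\beta}-\eta^{\alpha\beta}\ ,\qquad \tau_0^{-\frac12}(d^{\frac12}g^{ui}+\omega^i)\ ,\qquad \tau_0^{-1}(g^{ui}-\omega^i\omega_jg^{uj})\ ,\qquad \tau_0^{-2}g^{uu}
\end{equation}
satisfies $|\partial_u^k\td\partial_x^Jf|\lesssim r^{-\delta-k-|J|}\tau_0^{-k}$ for all $k,J$.
\item (Interior). For $r\leqslant\frac12t$, in $(t,x)$ coordinates and with $m=\mathrm{diag}(-1,1,1,1)$:
\begin{equation}\label{int}
|\partial_t^k\partial_x^J(g^{\alpha\beta}-m^{\alpha\beta})|\ \lesssim\ \jap{r}^{-\delta-k-|J|}\tau^{-\gamma k}\ .
\end{equation}
\item (Axis). The matrix $(g^{ij})$ is positive definite at $r=0$.
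\end{enumerate}
\end{assum}

\begin{rem}
These are the hypotheses of \cite{O} in the form in which they are used there. The bound \eqref{int} is the one recorded in \cite[Remark 1.3]{O}. The first bound in \eqref{ext} expresses asymptotic flatness. It is displayed in \cite{O} for $g^{ij}$ and used for all components, as is made explicit in \cite{OS}.

Condition iv) is implied by the hypotheses of \cite{O}, which impose the bounds \eqref{ext} down to $r=0$. Indeed, they force $d^{\frac12}g^{ui}+\omega^i=d^{\frac12}g^{0i}-(d^{\frac12}g^{ij}-\delta^{ij})\omega_j$ to have a limit on the axis independent of $\omega$. Hence $d^{\frac12}g^{ij}=\delta^{ij}$ there.
\end{rem}

\subsection{Non-trapping and local energy decay}

\begin{assum}[Non-trapping]\label{nontrap}
For each $R$ there is a $C_R$ with the following property. If a null geodesic with affine parameter $p$ has $r\leqslant R$ and $dt/dp=1$ at $p=0$, then it lies in $\{r>R\}$ for all $p\geqslant C_R$.
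\end{assum}

Let $\lp{f}{\ell^p_rL^2}$ be the $\ell^p$ norm of the $L^2$ norms of $f$ on the shells $2^j\leqslant\jap{r}<2^{j+1}$. With $\nabla=\nabla_{t,x}$, put:
\[
\lp{\phi}{\LE}=\lp{\jap{r}^{-\frac12}(\nabla\phi,\jap{r}^{-1}\phi)}{\ell^\infty_rL^2}\ ,\qquad \lp{F}{\LE^*}=\lp{\jap{r}^{\frac12}F}{\ell^1_rL^2}\ .
\]

\begin{assum}[Local energy decay]\label{led}
Uniformly in $0\leqslant t_0<t_1$, test functions satisfy:
\begin{equation}\label{LE}
\lp{\phi}{\LE[t_0,t_1]}\ \lesssim\ \lp{\nabla\phi(t_0)}{L^2_x}+\lp{\Box_g\phi}{\LE^*[t_0,t_1]}\ .
\end{equation}
\end{assum}

\subsection{Weighted norms}

A \emph{box} is a set $Q=\{U\leqslant\tau_-<2U,\ R\leqslant\jap{r}<2R\}$ with $U,R\geqslant1$ dyadic. On it $\tau_+\approx U+R$. We let $\lp{f}{\ell^pL^2}$ be the $\ell^p$ norm of the family $\lp{f}{L^2(Q)}$. With $\bD\phi=(\tau_0\nabla\phi,\td\partial_x\phi,r^{-1}\phi)$, the conformal energy and the source norm are:
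\[
\lp{\phi(t)}{\CE}=\lp{\tau_+\bD\phi(t)}{L^2_x}\ ,\qquad \lp{F}{N}=\lp{(\jap{r}\tau_+\tau_-)^{\frac12}F}{\ell^1L^2}\ .
\]
The spacetime norm of the solution is $\lp{\phi}{S}=\lp{\phi}{Y}+\lp{\phi}{\CH}$, where:
\[
\lp{\phi}{Y}=\lp{\tau_+\jap{r}^{-\frac12}\bD\phi}{\ell^\infty L^2}\ ,\qquad
\lp{\phi}{\CH}=\lp{\tau_+\tau_-^{-\frac12}r^{-1}\td\partial_r(r\phi)}{\ell^\infty L^2}\ .
\]

\subsection{Vector fields and associated norms}

The commuting fields are:
\[
\mathbb{L}\ =\ \{\partial_u\ ,\ \ S=u\partial_u+r\td\partial_r\ ,\ \ \Omega_{ij}=x^i\td\partial_j-x^j\td\partial_i\}\ .
\]
Let $\phi^{(1)}$ be the array consisting of $\phi$ and all $\Gamma\phi$ with $\Gamma\in\mathbb{L}$. The norms $\CE_1$ and $S_1$ of $\phi$ are the $\CE$ and $S$ norms of $\phi^{(1)}$. For the source and the data we use:
\[
\lp{F}{N_1}=\lp{F^{(1)}}{N}+\lp{\tau_+^{2-\gamma}\jap{r}^{-\frac12}F}{\ell^1L^2(r\leqslant\frac12t)}\ ,\qquad
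\lp{f}{H^{0,1}_k}=\sum_{|J|\leqslant k}\lp{\jap{r}^{1+|J|}\partial_x^Jf}{L^2_x}\ .
\]

\subsection{Statement of the main results}

\begin{thm}[Main Theorem]\label{main}
Let $g$ satisfy Assumptions \ref{coords}, \ref{nontrap} and \ref{led}. Let $\phi$ be a smooth, compactly supported solution of \eqref{wave} on $[0,T]\times\mathbb{R}^3$. The following bounds hold with constants independent of $T>0$.
\begin{enumerate}[I)]
\item (Conformal Energy Estimate)
\begin{equation}\label{I}
\sup_{0\leqslant t\leqslant T}\lp{\phi(t)}{\CE}+\lp{\phi}{S[0,T]}\ \lesssim\ \lp{\nabla\phi(0)}{H^{0,1}_0}+\lp{F}{N[0,T]}\ .
\end{equation}
\item (Conformal Energy Estimate With Vector Fields) For $T\geqslant1$:
\begin{equation}\label{II}
\sup_{0\leqslant t\leqslant T}\lp{\phi(t)}{\CE_1}+\lp{\phi}{S_1[0,T]}\ \lesssim\ \lp{\nabla\phi(0)}{H^{0,1}_1}+\lp{F}{N_1[0,T]}\ .
\end{equation}
For $T<1$ the same holds with $\lp{\jap{r}F(0)}{L^2_x}$ added on the right.
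\item (Global Pointwise Decay)
\begin{equation}\label{III}
\lp{\tau_+^{\frac32}\tau_0^{\frac12}\phi}{L^\infty[0,T]}\ \lesssim\ \lp{\nabla\phi(0)}{H^{0,1}_1}+\lp{F}{N_1[0,T]}\ .
\end{equation}
\end{enumerate}
Part I uses neither Assumption \ref{nontrap} nor condition iv).
\end{thm}

Sources without compact support are reached by truncation in $x$ and finite speed of propagation.

\begin{rem}[The norms of \cite{O}]\label{compare}
Theorem \ref{main} implies the main theorem of \cite{O}, because our norms are at least as large on the left and at most as large on the right.
\begin{enumerate}[a)]
\item The conformal energies are equivalent. The $S$ norm of \cite{O} has three terms. One is a dyadic-in-time $\LE$ norm of $\tau_+\chi_{r<t/2}\phi$, which is $\lesssim\lp{\phi}{Y}$. The other two are $\CH$ with the conjugating weight $r$ replaced by $\Omega=\jap{r}$ or $\Omega=\tau_-\tau_+$. In both cases $\td\partial_r\ln\Omega=r^{-1}+O(\tau_0r^{-1})$, so they are $\lesssim\lp{\phi}{\CH}+\lp{\phi}{Y}$.
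\item The norm $\ell^1_tN$ of \cite{O} has the same weight as our $N$ and a finer decomposition. For \eqref{III}, \cite{O} uses a norm $M_1$ in which $\tau_-\partial_uF$ and $r\td\partial_xF$ replace $\Gamma F$. These dominate $\Gamma F$ pointwise.
\item In place of the last term of our $N_1$, the norms $N_1$ and $M_1$ of \cite{O} contain:
\begin{equation}\label{extra}
\lp{\chi_{r<t/2}\,\tau_+^{2-\frac\gamma4}\jap{r}^{-\frac12}F}{\ell^1_t\ell^\infty_rL^2}\ .
\end{equation}
Together with $\lp{F}{N}$ this dominates our term, since only $O(\ln t)$ shells occur at time $t$.
\end{enumerate}
\end{rem}

\begin{rem}[Two points in the original statement]
First, \eqref{II} is stated in \cite{O} for all $T>0$. The correction for $T<1$ is necessary: if $\phi=t^2\chi(x)$, the right side of \eqref{II} tends to $0$ with $T$ and the left side does not.

Second, the term \eqref{extra} is denoted there by $\LE^{2-\gamma/4}$. We have given it the meaning it has in the proofs of \cite[Section 6.2]{O}, which follows the convention for $\LE$ of \cite{OS}. If one instead inserts $\tau_+^{2-\gamma/4}\chi_{r<t/2}F$ into the differentiated norm of \eqref{LE}, then \eqref{II} is false for $\gamma+\delta<1$.

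To see this, let $R$ be large, $\Lambda=R^2$ and $\nu=R^{-1-\gamma}$. Take bump functions $\beta,\chi$ of $(t/\Lambda,x/R)$, supported where $t\approx\Lambda$ and $r\approx R$, with $\chi=1$ near $\operatorname{supp}\beta$. Pull back both the Minkowski metric and the function $\chi x^1/R$ by the map $x^1\mapsto x^1+R^{1-\delta}\beta\sin\nu t$. The metric satisfies our assumptions uniformly in $R$, and $F=\Box_m(\chi x^1/R)$. The right side of \eqref{II} would then be $O(\Lambda^{3/2})$, while $\lp{S\phi}{Y}\gtrsim\Lambda^{3/2}R^{1-\gamma-\delta}$. A sparse sequence of values of $R$ gives a single metric.
\end{rem}

\subsection{Comparison with previous literature}

The proof in \cite{O} follows the conformal method of Lindblad--Sterbenz \cite{LS}. It runs the energy formalism for two conformal metrics, estimates the deformation tensors component by component, and controls the boundary terms with an approximate null frame. The two resulting energies are merged with a third, unweighted one. Commutation then relies on a global weighted elliptic estimate, proved with singular integrals and a Neumann series.

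Oliver--Sterbenz \cite{OS} develop the conformal method for black holes and for any number of vector fields. They assume that $t\partial_tg$ is bounded in the interior, so their results do not include the range $\gamma<1$. Moschidis \cite{Mos} obtains $t^{-3/2}$ decay on radiating spacetimes by the $r^p$ method of Dafermos--Rodnianski \cite{DR}, under different hypotheses and in different norms. We know of no proof of Theorem \ref{main} other than that of \cite{O}.

Several of our tools are borrowed. From \cite{O} we keep the use of \eqref{LE} on dyadic time slabs, which goes back to Blue--Sterbenz \cite{BS}. We also keep the idea that non-trapping forces $\partial_t$ to become timelike, for which see also \cite{MST}. The multiplier is that of \cite{Mor}, with a ghost weight in the sense of Alinhac \cite{A}. Recovering second derivatives from $S$ and the equation is due to Klainerman--Sideris \cite{KS}. Normalizing the operator first, and integrating along $S$ to reach a fixed time, are in the spirit of \cite{MTT}; the latter device also appears in \cite{Luk,O}. Lemma \ref{sob} adapts an inequality of Sideris \cite{Si}. The appendix is an instance of Campanato's iteration \cite{C}, in the large-scale form familiar from homogenization \cite{AL,AS}.

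\subsection{Organization of the paper}

The simplification comes from three observations.

First, one multiplier suffices. In the coordinates $(u+r,x)$ the fields of $\mathbb{L}$ are Minkowski fields. After $\Box_g$ is divided by a suitable function, all the conditions \eqref{ext} reduce to one: the principal part is flat up to $O(r^{-\delta})$ in the frame $(\tau_0\partial_u,\td\partial_x)$. The flat identity for $r\phi$ in Section \ref{prelim} can then be perturbed by the Leibniz rule. The normal form is derived in Section \ref{bondi}, and bounded time intervals are treated in Section \ref{reduction}.

Second, the energy need not be positive near the origin. Local energy decay requires only a \emph{time average} of the conformal energy, and in such an average the contribution of a bounded region is small. This proves \eqref{I} in Section \ref{conformal}, and it removes the need for the second conformal metric and the third energy.

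Third, the elliptic theory can be local. Modulo $S$, the wave equation is a divergence form elliptic equation on the ball $r\leqslant\frac12t$. Comparison with harmonic functions gives the estimate needed for \eqref{II} in Section \ref{comm}. The pointwise bound follows in Section \ref{pointwise}.

\subsection{Basic notation}
\begin{itemize}
\item Spacetime norms are taken over $[0,T]$ unless another range is shown. We abbreviate $\lp{\phi}{X}=\sup_t\lp{\phi(t)}{\CE}+\lp{\phi}{S}$.
\item We assume $\gamma\leqslant1$. If $\gamma>1$, the hypotheses also hold with $\gamma=1$, and for that value the last term of $N_1$ is $\lesssim\lp{F}{N}$.
\item $T_*$ is a large parameter, and $\epsilon$ is any quantity which tends to $0$ as $T_*\to\infty$. Implicit constants in estimates for $t\geqslant T_*$ do not depend on $T_*$. There are $O(k)$ boxes on which $\tau_+\approx2^k$, so for each $a>0$:
\begin{equation}\label{sum}
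\lp{\tau_+^{-a}f}{\ell^1L^2(t\geqslant T_*)}\ \leqslant\ \epsilon\lp{f}{\ell^\infty L^2}\ .
\end{equation}
\item Errors are measured by $\sigma=\jap{r}^{-\delta}\tau^{1-\gamma}$, which satisfies $\jap{r}^{-\delta}\lesssim\sigma\leqslant\tau_+^{1-\gamma}\jap{r}^{-1}$.
\end{itemize}

\section{Preliminary Setup}\label{prelim}

\subsection{The flat conformal identity}

Put $s=u+r$ and $v=u+2r$. Then $(s,x)$ are smooth global coordinates, and $s=t$ unless $\frac12t\leqslant r\leqslant2t$. By condition i):
\begin{equation}\label{st}
|\nabla(s-t)|\lesssim\tau_+^{-\delta}\ ,\qquad |s-t|\lesssim t\,\tau_+^{-\delta}\ .
\end{equation}
The tensor $\eta^{\alpha\beta}$ is the inverse of the flat metric $-ds^2+dx^2$. From now on $\Box$, $\dv$ and the angular gradient $\snabla$ refer to this metric, whose volume element is $ds\,dx=u_t\,dt\,dx$. In the coordinates $(s,x)$ the fields of $\mathbb{L}$ are time translation, scaling and the rotations. Thus $\Box S=(S+2)\Box$, and the others commute with $\Box$.

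Let $L=\td\partial_r$ and $\bL=2\partial_u-\td\partial_r$, so that $Lv=\bL u=2$ and $Lu=\bL v=0$. With $\psi=r\phi$, define:
\[
K=\tfrac12\big(\jap{v}^2L+\jap{u}^2\bL\big)=\tau_-^2\partial_u+2sr\td\partial_r\ ,\qquad M\phi=r^{-1}K\psi=K\phi+2s\phi\ .
\]
In the coordinates $(s,x)$ we have $K=(1+s^2+r^2)\partial_s+2sx^i\partial_i$, so $\dv K=8s$. For a vector field $J$ and a function $f$ we write $J^f=df(J)$.

\begin{lem}[Morawetz identity]\label{flat}
Define the vector field $J$ by:
\[
r^2J=\big(\jap{v}^2|L\psi|^2+\jap{u}^2|\snabla\psi|^2\big)\bL+\big(\jap{u}^2|\bL\psi|^2+\jap{v}^2|\snabla\psi|^2\big)L-4K\psi\,\snabla\psi\ .
\]
Then $\dv J=-4M\phi\,\Box\phi$, and $J$ has no flux through the axis. Moreover:
\begin{equation}\label{flux}
J^u\geqslant2\jap{v}^2|r^{-1}L\psi|^2\ ,\qquad \int J^t\,dx\approx\lp{\phi(t)}{\CE}^2\ \text{ with }J^t\geqslant0\quad\text{for }t\geqslant T_*\ .
\end{equation}
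\end{lem}

\begin{proof}
\step{1}{The identity} Multiply $-r\Box\phi=\bL L\psi-r^{-2}\Delta_\omega\psi$ by $4K\psi$. The first term gives $\bL(\jap{v}^2|L\psi|^2)+L(\jap{u}^2|\bL\psi|^2)$. The second gives the angular divergence of $-4K\psi\,\snabla\psi$, plus $2r^{-2}K|\nabla_\omega\psi|^2$. The latter equals $L(\jap{v}^2|\snabla\psi|^2)+\bL(\jap{u}^2|\snabla\psi|^2)$, because:
\[
L\big(r^{-2}\jap{v}^2\big)+\bL\big(r^{-2}\jap{u}^2\big)=4r^{-2}(v+u)-2r^{-3}(v^2-u^2)=0\ .
\]
This is the identity. On the axis $L\psi=-\bL\psi=\phi$ and $u=v$, so $r^2J^r=O(r)$. The bound for $J^u$ is immediate.

\step{2}{The energy} All components of $J$ are $O(J^s)$, so \eqref{st} gives $J^t\approx J^s$ for $t\geqslant T_*$. Also $J^s+\tau_+^2r^{-2}\phi^2\approx\tau_+^2|\bD\phi|^2$ and $\tau_-^2|\partial_r\psi|^2\lesssim r^2J^s$. It therefore suffices to show, for fixed $t$ and $\omega$, that:
\[
\int_0^\infty\tau_+^2r^{-2}\psi^2\,dr\ \lesssim\ \int_0^\infty\tau_-^2|\partial_r\psi|^2\,dr\ .
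\]
Since $u_r\approx-1$, we have $|u|\approx|r-r_0|$ for some $r_0$. The identity $\int\psi^2dr=-2\int(r-r_0)\psi\,\partial_r\psi\,dr$ bounds $\int\psi^2dr$, which takes care of $r\geqslant\frac14t$. For the rest, let $\chi(r/t)$ equal $1$ on $r\leqslant\frac14t$ and vanish on $r\geqslant\frac12t$. Hardy's inequality gives $t^2\int r^{-2}(\chi\psi)^2dr\leqslant4t^2\int|\partial_r(\chi\psi)|^2dr\lesssim\int(\tau_-^2|\partial_r\psi|^2+\psi^2)\,dr$.
\end{proof}

\subsection{No superradiance}

The next result is not needed until Section \ref{comm}.

\begin{prop}[Ellipticity at late times]\label{ell}
For $t\geqslant T_*$ and $r\leqslant\frac12t$ one has $g^{ij}\xi_i\xi_j\gtrsim|\xi|^2$, $\xi\in\mathbb{R}^3$.
\end{prop}

\begin{proof}
By \eqref{int} we can fix $R$ so that on $R\leqslant r\leqslant\frac12t$ the claim holds and every null covector has $|\xi_0|\geqslant\frac12|\xi|$. We first show that null covectors satisfy $|\xi_0|\gtrsim|\xi|$ on $\{r\leqslant R,\ t\geqslant T_*\}$ as well.

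Follow the future directed null geodesic generated by $\pm\xi$, with affine parameter $p\geqslant0$. Let $p_1<p_2$ be the first parameters at which $r=R$ and $r=R+1$, and put $l=p_2-p_1$. On $[0,p_2]$, Hamilton's equations and \eqref{int} give:
\[
|\dot x|\lesssim\dot t\approx|\xi|\ ,\qquad |\dot\xi|\lesssim|\xi|^2\ ,\qquad |\dot\xi_0|\lesssim T_*^{-\gamma}|\xi|^2\ .
\]
Applying Assumption \ref{nontrap} to the geodesic restarted and renormalized at $p$, we find $|\xi(p)|\lesssim(p_2-p)^{-1}$. Consequently:
\[
|\xi_0(p_1)-\xi_0(0)|\ \lesssim\ T_*^{-\gamma}\int_0^{p_1}(p_2-p)^{-2}dp\ \leqslant\ T_*^{-\gamma}l^{-1}\ .
\]
On the other hand, over a parameter interval of length $c/|\xi(p_1)|$ following $p_1$, with $c$ small, $|\xi|$ at most doubles and $x$ moves by less than $1$. Hence $l^{-1}\lesssim|\xi(p_1)|\leqslant2|\xi_0(p_1)|$. For large $T_*$ it follows that $|\xi_0(0)|\gtrsim l^{-1}\geqslant p_2^{-1}\gtrsim|\xi(0)|$.

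Now fix a unit $\xi\in\mathbb{R}^3$. The equation $g^{00}\xi_0^2+2g^{0i}\xi_0\xi_i+g^{ij}\xi_i\xi_j=0$ has two real roots $\xi_0$. Both have size $\gtrsim1$, and their product is $g^{ij}\xi_i\xi_j/g^{00}$. Thus $|g^{ij}\xi_i\xi_j|\gtrsim1$ on $r\leqslant R$. The sign is positive at $r=R$, and so everywhere by continuity.
\end{proof}

\section{Bondi Coordinates}\label{bondi}

Throughout this section $t\geqslant T_*$. Let $\zeta=\zeta(r/s)\in[0,1]$ be smooth, with $\zeta=0$ for $r\leqslant\frac12s$ and $\zeta=1$ for $r\geqslant\frac23s$. We use the frame:
\[
D_0=(1-\zeta+\zeta\tau_0)\partial_u\ ,\qquad D_i=\td\partial_i-(1-\zeta)\omega^i\partial_u\ .
\]
It equals $(\partial_t,\partial_x)$ for $r\leqslant\frac12t$, and $(\tau_0\partial_u,\td\partial_x)$ where $\zeta=1$. Since $\tau_0\approx1$ wherever $\zeta\neq1$:
\begin{equation}\label{frame1}
|D\phi|+r^{-1}|\phi|\approx|\bD\phi|\ ,\qquad |Dt|+|Ds|\lesssim1\ ,\qquad |Du|\lesssim\tau_0\ .
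\end{equation}
We write $f=\cO(w)$ if $|D^Jf|\lesssim_Jw\jap{r}^{-|J|}$ for all $J$. For $r\geqslant\frac12t$ we have $\tau_\pm=\cO(\tau_\pm)$ and $u=\cO(\tau_-)$, and condition ii) says that the functions \eqref{ext} are $\cO(r^{-\delta})$. For $\Gamma\in\mathbb{L}$:
\begin{equation}\label{frame2}
\Gamma=\cO(\tau_+)D\ ,\quad [\Gamma,D]=\cO(1)D\ ,\quad K=\cO(\tau_+^2)D\ ,\quad [K,D]=\cO(\tau_+)D\ ,\quad \dv D_\alpha=\cO(\tau_+^{-1})\ .
\end{equation}
For $r\leqslant\frac12t$ this holds because $\Gamma$ and $K$ have polynomial coefficients of degree at most one and two. For $r\geqslant\frac12t$ it follows from the formulas for these fields and $[D_\alpha,D_\beta]=\cO(r^{-1})D$.

\begin{lem}[Normal form]\label{normal}
There are functions $\lambda\approx1$, $h^{\alpha\beta}=h^{\beta\alpha}$ and $b^\alpha$ such that:
\begin{gather}
\lambda\Box_g\phi\ =\ \Box\phi+\dv\big(h^{\alpha\beta}D_\beta\phi\,D_\alpha\big)+b^\alpha D_\alpha\phi\ ,\label{nf}\\
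\lambda-1,\ h=\cO(\jap{r}^{-\delta})\ ,\qquad b=\cO(\tau_+^{-1-\delta}\tau_0^{-\frac12})\ ,\label{nf1}\\
|\Gamma\lambda|+|\Gamma h|+\jap{r}|\Gamma Dh|+\tau_+^{-1}|Kh|\ \lesssim\ \sigma\ .\label{nf2}
\end{gather}
For $r\leqslant\frac12t$ one has $\lambda=d^{\frac12}$, $h=d^{\frac12}g^{-1}-m^{-1}$ and $b=0$.
\end{lem}

\begin{proof}
We divide out the radial part of $g^{ui}$. Set:
\[
\mu=1-\zeta\,\omega_i(d^{\frac12}g^{ui}+\omega^i)=1+\cO(\tau_+^{-\delta}\tau_0^{\frac12})\ ,\qquad \lambda=d^{\frac12}/\mu\ ,\qquad a=\lambda g^{-1}\ .
\]
The first bound in \eqref{ext}, together with \eqref{int}, gives $\lambda-1=\cO(\jap{r}^{-\delta})$. We have:
\[
\lambda\Box_g\phi=\mu^{-1}\dv(\mu\,a\,d\phi)=\dv(a\,d\phi)+a(d\ln\mu,d\phi)\ .
\]
Define $h^{\alpha\beta}$ as the components of $a-\eta$ in the frame $D$, and $b^\alpha D_\alpha\phi$ as the last term. Where $\zeta=1$ we have arranged that $\omega_ia^{ui}=-1$, so there:
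\[
h^{00}=\lambda\tau_0^{-2}g^{uu}\ ,\qquad h^{0i}=\lambda\tau_0^{-1}(g^{ui}-\omega^i\omega_jg^{uj})\ ,\qquad h^{ij}=\lambda g^{ij}-\delta^{ij}\ .
\]
These are $\cO(r^{-\delta})$ by \eqref{ext}. Elsewhere $\tau_0\approx1$, and the bound for $h$ is immediate. The frame components of $a$ are $\cO(\tau_0^{-1})$ and $D\ln\mu=\cO(\tau_+^{-1-\delta}\tau_0^{1/2})$, which gives the bound for $b$.

For $r\geqslant\frac12t$, \eqref{nf2} follows from \eqref{frame2} and \eqref{nf1}. For $r\leqslant\frac12t$, the fields $\Gamma$ and $\tau_+^{-1}K$ have the form $O(t)\partial_t+O(r)\partial_x$, and \eqref{nf2} follows from \eqref{int}.
\end{proof}

\section{Preliminary Reduction}\label{reduction}

On bounded time intervals only the ordinary energy inequality is needed. Put:
\[
\mathcal{R}\ =\ \lp{\nabla\phi(0)}{H^{0,1}_1}+\lp{\jap{r}F(0)}{L^2_x}+\lp{F}{N_1}\ .
\]

\begin{lem}[Bounded times]\label{finite}
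Let $T\leqslant T_*$. With constants depending on $T_*$, the estimates \eqref{I} and \eqref{III} hold, and:
\begin{equation}\label{fin}
\lp{\phi(0)}{\CE_1}+\sum_{\Gamma\in\mathbb{L}}\lp{\Box_g\Gamma\phi}{N}\ \lesssim\ \mathcal{R}\ ,\qquad \lp{\jap{r}F(0)}{L^2_x}\lesssim T^{-\frac12}\lp{F}{N_1}\ .
\end{equation}
\end{lem}

\begin{proof}
\step{1}{Proof of \eqref{I}} Here $\tau_\pm\approx\jap{r}$, so $\lp{f(t)}{\CE}\approx\lp{\jap{r}\nabla f(t)}{L^2_x}$ by Hardy's inequality. The energy inequality with weight $\jap{r}^2$ reads:
\begin{equation}\label{energy}
\lp{f(t)}{\CE}\ \lesssim\ \lp{f(0)}{\CE}+\int_0^t\lp{\jap{r}\Box_gf}{L^2_x}\,dt'\ .
\end{equation}
As $\lp{f}{S}\lesssim\sup_t\lp{f(t)}{\CE}$ and $\lp{\jap{r}F}{L^2}\lesssim\lp{F}{N}$, we obtain \eqref{I}.

\step{2}{Proof of \eqref{fin}} The norm $N_1$ controls $\jap{r}(F,\partial_tF)$ in $L^2$. This gives the second bound in \eqref{fin}, and also $\sup_t\lp{\jap{r}F(t)}{L^2_x}\lesssim\mathcal{R}$. Using the equation to eliminate $\partial_t^2\phi$, we get $\lp{\phi(0)}{\CE_1}\lesssim\mathcal{R}$ and:
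\begin{equation}\label{fincomm}
|\Box_g\Gamma\phi|\ \lesssim\ |F^{(1)}|+|\nabla\partial_x\phi|+\jap{r}^{-1}|\nabla\phi|\ .
\end{equation}
Away from the axis, $\jap{r}\partial_x$ is a bounded combination of the fields in $\mathbb{L}$, so $\jap{r}|\nabla\partial_x\phi|\lesssim|\nabla\phi^{(1)}|$. Near the axis $\partial_t\in\mathbb{L}$ and $g^{ij}\partial_i\partial_j$ is elliptic by iv), so the interior estimate \eqref{H2} applies. Together these give:
\[
\lp{\jap{r}^2\nabla\partial_x\phi(t)}{L^2_x}\ \lesssim\ \lp{\phi(t)}{\CE_1}+\lp{\jap{r}F(t)}{L^2_x}\ .
\]
By \eqref{energy}, \eqref{fincomm} and Gronwall's inequality, both sides are $\lesssim\mathcal{R}$. The weight in $N$ is $\jap{r}^{3/2}$, which leaves a factor $\jap{r}^{-1/2}$ for summing over boxes. So \eqref{fincomm} now implies \eqref{fin}.

\step{3}{Proof of \eqref{III}} Let $w=\jap{r}^2(\phi(t)-\phi(0))$. Step 2 and Hardy's inequality give $\lp{\partial_xw}{L^2_x}\lesssim T\mathcal{R}$ and $\lp{\partial_x^2w}{L^2_x}\lesssim\mathcal{R}$. Agmon's inequality $\lp{w}{L^\infty_x}^2\lesssim\lp{\partial_xw}{L^2_x}\lp{\partial_x^2w}{L^2_x}$ yields $|w|\lesssim T^{1/2}\mathcal{R}$, and by \eqref{fin} this is bounded by the right side of \eqref{III}. Finally, $\jap{r}^{3/2}|\phi(0)|\lesssim\lp{\nabla\phi(0)}{H^{0,1}_1}$ by Hardy's inequality and Sobolev embedding on the balls $B(x,\frac12\jap{x})$.
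\end{proof}

\begin{rem}
Condition iv) is used only in Step 2. Without it one can commute there also with $\partial_x$, cut off to $r<1$. The theorem then holds with $\lp{\partial_xF}{L^2(r<1)}$ added to $N_1$.
\end{rem}

\section{Conformal Energy Estimate}\label{conformal}

In this section $T>T_*$. We deduce \eqref{I} from the following two bounds.

\begin{thm}\label{two}
\begin{enumerate}[I)]
\item (Local energy from an averaged conformal energy)
\begin{equation}\label{avg}
\lp{\phi}{Y}\ \lesssim\ \mathcal{M}+\lp{F}{N}\ ,\qquad \mathcal{M}^2=\sup_{\Lambda\geqslant1}\frac1\Lambda\int_0^{\min\{\Lambda,T\}}\lp{\phi(t)}{\CE}^2\,dt\ .
\end{equation}
\item (Conformal energy with a local error) There is an $R_0$, independent of $T_*$, such that for $T_*\leqslant t\leqslant T$:
\begin{equation}\label{mult}
\lp{\phi(t)}{\CE}^2+\lp{\phi}{\CH[T_*,t]}^2\ \lesssim\ \mathcal{A}+\mathcal{E}(t)\ ,
\end{equation}
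where $\mathcal{A}=\lp{\phi}{X[0,T_*]}^2+\lp{F}{N}\lp{\phi}{X}+\epsilon\lp{\phi}{X}^2$ and $\mathcal{E}(t)=t^2\int_{r\leqslant R_0}|\bD\phi(t)|^2dx$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of estimate \eqref{I}]
The error $\mathcal{E}$ is not small, but its averages are. By \eqref{sum}:
\[
\frac1\Lambda\int_{T_*}^{\min\{\Lambda,T\}}\mathcal{E}(t)\,dt\ \leqslant\ \int_{T_*}^T\!\!\int_{r\leqslant R_0}t\,|\bD\phi|^2\,dx\,dt\ \lesssim\ \epsilon\lp{\phi}{Y}^2\ .
\]
Averaging \eqref{mult} therefore gives $\mathcal{M}^2\lesssim\mathcal{A}$, and then \eqref{avg} gives $\lp{\phi}{Y}^2\lesssim\mathcal{A}+\lp{F}{N}^2$.

Next, apply the ordinary energy inequality on $[t-1,t]$ to $\phi$ times a cutoff which vanishes at time $t-1$ and for $r\geqslant2R_0$. With Hardy's inequality this yields $\mathcal{E}(t)\lesssim\lp{\phi}{Y}^2+\lp{F}{N}^2$. Returning to \eqref{mult}, we conclude that $\lp{\phi}{X}^2\lesssim\mathcal{A}+\lp{F}{N}^2$. For large $T_*$ the terms of $\mathcal{A}$ containing $\lp{\phi}{X}$ can be absorbed. Lemma \ref{finite} bounds $\lp{\phi}{X[0,T_*]}$.
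\end{proof}

\begin{proof}[Proof of estimate \eqref{avg}]
On the part of a box where $r\geqslant\frac14t$ or $t\leqslant4$, we have $t\leqslant8R$. Its contribution to $\lp{\phi}{Y}$ is thus $\lesssim\mathcal{M}$. The rest of the box is covered by $O(1)$ sets $\{\Lambda\leqslant t\leqslant2\Lambda,\ r\leqslant\frac14t\}$ with $\Lambda\geqslant4$.

Let $\chi$ be a cutoff at scale $\Lambda$ which equals $1$ on such a set and vanishes for $t\leqslant\frac12\Lambda$ and for $r\geqslant\frac12t$. By \eqref{int}, $|[\Box_g,\chi]\phi|\lesssim\Lambda^{-1}|\bD\phi|$. So \eqref{LE} on $I=[\frac12\Lambda,\min\{2\Lambda,T\}]$ gives:
\[
\Lambda\lp{\chi\phi}{\LE(I)}\ \lesssim\ \Lambda\lp{\chi F}{\LE^*(I)}+\Lambda^{\frac12}\lp{\bD\phi}{L^2(I\times\{r\leqslant t/2\})}\ \lesssim\ \lp{F}{N}+\mathcal{M}\ .
\]
Hardy's inequality lets us replace $\jap{r}^{-1}\phi$ by $r^{-1}\phi$ on the left.
\end{proof}

\begin{proof}[Proof of estimate \eqref{mult}]
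\step{1}{The perturbed current} Put $\mathfrak{h}=h^{\alpha\beta}D_\alpha\phi D_\beta\phi$ and $H=M\phi\,h^{\alpha\beta}D_\beta\phi\,D_\alpha-\frac12\mathfrak{h}K$. By the Leibniz rule and $\dv K=8s$:
\[
\dv H-M\phi\,\dv\big(h^{\alpha\beta}D_\beta\phi\,D_\alpha\big)=h^{\alpha\beta}D_\beta\phi\,\big([D_\alpha,K]\phi+2\phi D_\alpha s\big)-\tfrac12(Kh^{\alpha\beta})D_\alpha\phi D_\beta\phi-2s\mathfrak{h}\ .
\]
By \eqref{frame2}, \eqref{nf1} and \eqref{nf2}, the right side is $O(\tau_+\sigma|\bD\phi|^2)$. Lemma \ref{flat} and \eqref{nf} then show that $P=J-4H$ satisfies:
\begin{equation}\label{divP}
|\dv P|\ \lesssim\ \big(|F|+|b||D\phi|\big)|M\phi|+\tau_+\sigma|\bD\phi|^2\ .
\end{equation}
The frame components of $H$ are $O(\jap{r}^{-\delta}\tau_+^2|\bD\phi|^2)$. Hence \eqref{frame1} gives:
\begin{equation}\label{Hflux}
|H^t|\lesssim\jap{r}^{-\delta}\tau_+^2|\bD\phi|^2\ ,\qquad |H^u|\lesssim\tau_-\tau_+\sigma|\bD\phi|^2\ .
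\end{equation}

\step{2}{Integration} For $U\geqslant1$ let $q=2-\arctan(u/U)$. Then $q\approx1$ and $0<-q'\leqslant\tau_-^{-1}$, while $-q'\gtrsim U^{-1}$ on $\tau_-\leqslant2U$. The divergence theorem on $[T_*,t]$ gives:
\[
\Big[\int qP^tu_t\,dx\Big]_{T_*}^t+\iint|q'|J^u\,ds\,dx\ =\ \iint\big(q\dv P-4q'H^u\big)\,ds\,dx\ .
\]
By \eqref{flux} and \eqref{Hflux}, the boundary term at $T_*$ is $O(\lp{\phi(T_*)}{\CE}^2)$. If $R_0$ is large, the one at $t$ is at least $c\lp{\phi(t)}{\CE}^2-C\mathcal{E}(t)$. The supremum over $U$ of the second term dominates $\lp{\phi}{\CH[T_*,t]}^2$.

\step{3}{The errors} By \eqref{divP} and \eqref{Hflux}, it remains to bound the integral of the right side of \eqref{divP} by $\mathcal{A}$. From $M\phi=\tau_-^2\partial_u\phi+2sL\psi$ we read off $\lp{(\jap{r}\tau_+\tau_-)^{-1/2}M\phi}{\ell^\infty L^2}\lesssim\lp{\phi}{S}$. Thus $\iint|f||M\phi|\lesssim\lp{f}{N}\lp{\phi}{S}$ for any $f$. Finally, \eqref{nf1} and \eqref{sum} give, on $t\geqslant T_*$:
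\[
\lp{\,|b||D\phi|\,}{N}\lesssim\lp{\tau_+^{1-\delta}\jap{r}^{-\frac12}\bD\phi}{\ell^1L^2}\leqslant\epsilon\lp{\phi}{Y}\ ,\qquad
\iint\tau_+\sigma|\bD\phi|^2\lesssim\lp{\tau_+^{1-\frac\gamma2}\jap{r}^{-\frac12}\bD\phi}{L^2}^2\leqslant\epsilon\lp{\phi}{Y}^2\ .\qedhere
\]
\end{proof}

\section{Commutators}\label{comm}

The estimate \eqref{II} is a consequence of \eqref{I} and the following bound.

\begin{thm}\label{commthm}
For $\Gamma\in\mathbb{L}$ and $T>T_*$:
\begin{equation}\label{commest}
\lp{\Box_g\Gamma\phi}{N[T_*,T]}\ \lesssim\ \lp{F}{N_1}+\epsilon\lp{\phi}{S_1}\ .
\end{equation}
\end{thm}

\begin{proof}[Proof of estimate \eqref{II}]
Apply \eqref{I} to $\phi^{(1)}$. Using \eqref{fin} before time $T_*$ and \eqref{commest} after it, we get $\lp{\phi^{(1)}}{X}\leqslant C(T_*)\mathcal{R}+\epsilon\lp{\phi}{S_1}$. The constant in \eqref{I} is already fixed, so we may enlarge $T_*$ and absorb the last term. For $T\geqslant1$, the second bound in \eqref{fin} removes $F(0)$ from $\mathcal{R}$.
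\end{proof}

\subsection{Estimates for two derivatives}

Let $t\geqslant T_*$. We bound second derivatives in terms of:
\[
G\ =\ |F|+\tau_+^{-1}|\bD\phi^{(1)}|\ .
\]

\begin{lem}[Exterior]\label{KS}
For $r\geqslant\frac14t$ one has $|D^2\phi|\lesssim G$.
\end{lem}

\begin{proof}
Let $V=r\td\partial_r$. This field commutes with $\mathbb{L}$, and $u\partial_u=S-V$. Hence $rD_\alpha$ is a combination of $V$ and the fields of $\mathbb{L}$ with coefficients $\cO(1)$, and $r^2|D^2\phi|\lesssim|V^2\phi|+r|\bD\phi^{(1)}|$. Multiplying $r^2\Box=V(V+1)-2r(V+1)\partial_u+\sum_{i<j}\Omega_{ij}^2$ by $u$ gives:
\[
v\,V(V+1)\ =\ ur^2\Box+2r(V+1)S-u\sum_{i<j}\Omega_{ij}^2\ .
\]
Therefore $|D^2\phi|\lesssim\tau_0|\Box\phi|+G$. By Lemma \ref{normal}, $\tau_0|\Box\phi|\lesssim G+r^{-\delta}|D^2\phi|$, and the last term can be absorbed.
\end{proof}

\begin{lem}[Interior]\label{interior}
On the ball $r\leqslant\frac12t$ there is a matrix $A$ satisfying the hypotheses of Theorem \ref{camp} with $\rho=\frac12t$, uniformly in $t$, such that:
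\begin{equation}\label{elleq}
|\partial_i(A^{ij}\partial_j\phi)|\ \lesssim\ G+t^{-\gamma}\jap{r}^{-1}|\partial_x\phi|\ .
\end{equation}
Moreover, at each fixed time:
\begin{equation}\label{inttwo}
\lp{\jap{r}^{-\frac12}(\nabla^2\phi,\jap{r}^{-1}\nabla\phi)}{\ell^\infty_rL^2_x(r\leqslant\frac14t)}\ \lesssim\ \lp{\jap{r}^{-\frac12}G}{\ell^1_rL^2_x(r\leqslant\frac12t)}\ .
\end{equation}
\end{lem}

\begin{proof}
\step{1}{The elliptic equation} Put $y=x/t$, so that $\partial_t=t^{-1}S-y^j\partial_j$. This relation gives:
\begin{equation}\label{trade}
|\nabla^2\phi|\lesssim|\partial_x^2\phi|+G\ ,\qquad \jap{r}^{-1}|\nabla\phi|\lesssim\jap{r}^{-1}|\partial_x\phi|+G\ .
\end{equation}
With $a=d^{\frac12}g^{-1}$ and $W^\alpha=a^{\alpha\beta}\partial_\beta\phi$, it also gives:
\begin{align*}
d^{\frac12}F=\partial_\alpha W^\alpha&=\partial_i(W^i-y^iW^0)+t^{-1}(S+3)W^0\ ,\\
W^i-y^iW^0&=A^{ij}\partial_j\phi+t^{-1}(a^{i0}-y^ia^{00})S\phi\ ,
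\end{align*}
where $A^{ij}=a^{ij}-y^ia^{0j}-y^ja^{0i}+y^iy^ja^{00}$. Since $|\partial_xa|\lesssim\jap{r}^{-1}$ and $t^{-1}|Sa|\lesssim t^{-1}\sigma\lesssim t^{-\gamma}\jap{r}^{-1}$, we obtain \eqref{elleq}.

By \eqref{int}, $A=I-y\otimes y+O(\jap{r}^{-\delta})$ and $|\partial_xA|\lesssim\jap{r}^{-1}$. As $|y|\leqslant\frac12$, it follows that $A\geqslant\frac12I$ outside a fixed ball. Inside that ball $A^{ij}=d^{\frac12}g^{ij}+O(t^{-1})$, which is uniformly positive by Proposition \ref{ell}.

\step{2}{Proof of \eqref{inttwo}} Let $Z=\lp{\jap{r}^{-3/2}\partial_x\phi}{\ell^\infty_rL^2_x(r\leqslant t/2)}$. There are $O(\ln t)$ shells, so \eqref{lip} and \eqref{elleq} bound $Z$ by the right side of \eqref{inttwo} plus $Ct^{-\gamma}\ln t\cdot Z$. We absorb the latter term. Each shell in $r\leqslant\frac14t$ is covered by $O(1)$ of the smaller balls in \eqref{loc}, so that estimate bounds $\partial_x^2\phi$. Time derivatives are recovered from \eqref{trade}.
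\end{proof}

\subsection{Proof of the commutator bound}

\begin{proof}[Proof of Theorem \ref{commthm}]
Write \eqref{nf} as $\lambda\Box_g=\Box+B$, with $B=h^{\alpha\beta}D_\alpha D_\beta+c^\alpha D_\alpha$. By Lemma \ref{normal} and \eqref{frame2}:
\[
|h|+|\Gamma h|\lesssim\sigma\ ,\qquad |c|+|\Gamma c|\lesssim\sigma\jap{r}^{-1}\tau_0^{-\frac12}\ .
\]
We have $\lambda\Box_g\Gamma\phi=(\Gamma+\kappa)(\lambda F)+[B,\Gamma]\phi-\kappa B\phi$, where $\kappa=2$ for $\Gamma=S$ and $\kappa=0$ otherwise. Since $[\Gamma,D]=\cO(1)D$, it follows that:
\[
|\Box_g\Gamma\phi|\ \lesssim\ |F^{(1)}|+\sigma E\ ,\qquad E=|F|+|D^2\phi|+\jap{r}^{-1}\tau_0^{-\frac12}|D\phi|\ .
\]
It remains to estimate $\lp{\sigma E}{N}$ over $t\geqslant T_*$.

\case{1}{The exterior $r\geqslant\frac14t$} Here $\sigma\approx\tau_+^{-\delta}$, and the weight in $N$ is $\approx\tau_+^{3/2}\tau_0^{1/2}$. Lemma \ref{KS} and \eqref{sum} bound the norm by:
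\[
\lp{F}{N}+\lp{\tau_+^{\frac12-\delta}\bD\phi^{(1)}}{\ell^1L^2}\ \lesssim\ \lp{F}{N}+\epsilon\lp{\phi}{S_1}\ .
\]

\case{2}{The interior $r\leqslant\frac14t$} Here $\sigma$ times the weight in $N$ is $\approx\tau_+^{2-\gamma}\jap{r}^{-1/2}\jap{r}^{\gamma-\delta}$, and the last factor is summable over shells. Take the $L^2_t$ norm of \eqref{inttwo} on each dyadic time interval, use Minkowski's inequality on the right, and sum over the intervals. This bounds the norm by:
\[
\lp{\tau_+^{2-\gamma}\jap{r}^{-\frac12}G}{\ell^1L^2(r\leqslant\frac12t)}\ \lesssim\ \lp{F}{N_1}+\lp{\tau_+^{1-\gamma}\jap{r}^{-\frac12}\bD\phi^{(1)}}{\ell^1L^2}\ \lesssim\ \lp{F}{N_1}+\epsilon\lp{\phi}{S_1}\ .\qedhere
\]
\end{proof}

\section{Global $L^\infty$ Decay}\label{pointwise}

In the exterior the pointwise bound does not require the equation.

\begin{lem}[Exterior Sobolev inequality]\label{sob}
For $t\geqslant T_*$ and $r\geqslant\frac14t$ one has $\tau_+\tau_-^{\frac12}|\phi|\lesssim\lp{\phi(t)}{\CE_1}$.
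\end{lem}

\begin{proof}
Let the given point have coordinates $s_0,r_0,u_0$, and put $U=\jap{u_0}$ and $z=(u-u_0)/U$. Fix a small $c>0$. By \eqref{st}, $(z,\omega)\in[-c,c]\times\mathbb{S}^2$ are coordinates on a shell in the slice through the point. On this shell $r\approx r_0$, $\tau_-\approx U$ and $dx\approx r_0^2U\,dz\,d\omega$. The field $\partial_z$ is $O(U)\partial_r$, and the angular coordinate fields annihilate $u$, so they are $O(r)\td\partial_x$. Hence $\lp{f}{H^1(dzd\omega)}\lesssim r_0^{-1}U^{-1/2}\lp{f(t)}{\CE}$. Since $H^1\subset L^6$:
\begin{equation}\label{L4}
\int_{\mathbb{S}^2}\sup_z|f|^4\,d\omega\ \lesssim\ \iint\big(|f|^4+|f|^3|\partial_zf|\big)\,dz\,d\omega\ \lesssim\ \big(r_0^{-1}U^{-\frac12}\lp{f(t)}{\CE}\big)^4\ .
\end{equation}

By \eqref{st} again, $St\approx t$ and $|\Omega_{ij}t|\lesssim t$. For each $\omega$, the orbit $(s,x)=\theta(s_0,r_0\omega)$ of $S$ meets the slice at one value $\theta(\omega)$, and $|\theta(\omega)-1|\leqslant c$. There $u=\theta u_0$, so the intersection lies in the shell. These intersections form a sphere through the given point, on which the rotations of $\omega$ act by the fields $\Omega_{ij}-(\Omega_{ij}t/St)S$. Thus \eqref{L4} with $f=\phi^{(1)}$ bounds the restriction of $\phi$ to this sphere in $W^{1,4}(\mathbb{S}^2)\subset L^\infty(\mathbb{S}^2)$.
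\end{proof}

\begin{proof}[Proof of estimate \eqref{III}]
By Lemma \ref{finite}, Lemma \ref{sob} and \eqref{II}, we need only consider points $(t,x_0)$ with $t\geqslant T_*$ and $|x_0|\leqslant\frac14t$. Let $R=\jap{x_0}$ and $\mathcal{B}=B(x_0,\frac12R)$. Sobolev embedding at scale $R$, followed by \eqref{loc} and \eqref{elleq}, gives:
\[
|\phi(t,x_0)|\ \lesssim\ R^{-\frac12}\lp{f(t)}{L^2(\mathcal{B})}+R^{\frac12}t^{-2}\lp{\phi(t)}{\CE_1}\ ,\qquad f=(R^{-1}\phi,\nabla\phi,RF)\ .
\]
Let $\mathcal{C}=\{\theta(t,x):\frac12\leqslant\theta\leqslant1,\ x\in\mathcal{B}\}$. On this set $\tau_\pm\approx t$ and $\jap{r}\approx R$, so it meets $O(1)$ boxes. The fundamental theorem of calculus in $\theta$ gives:
\[
\lp{f(t)}{L^2(\mathcal{B})}\ \lesssim\ t^{-\frac12}\lp{(f,Sf)}{L^2(\mathcal{C})}\ \lesssim\ R^{\frac12}t^{-\frac32}\big(\lp{\phi}{S_1}+\lp{F}{N_1}\big)\ .
\]
Since $R\lesssim t$, we conclude from \eqref{II} that $t^{3/2}|\phi(t,x_0)|$ is bounded by the right side of \eqref{III}. This completes the proof of Theorem \ref{main}.
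\end{proof}

\section{Appendix: A Local Elliptic Estimate}

We quote one standard fact, the interior $H^2$ estimate \cite[Theorem 8.8]{GT}. If $A$ is uniformly elliptic and Lipschitz on the ball $B_2$, then, with a constant depending only on the ellipticity and Lipschitz bounds:
\begin{equation}\label{H2}
\lp{w}{H^2(B_1)}\ \lesssim\ \lp{w}{H^1(B_2)}+\lp{\partial_i(A^{ij}\partial_jw)}{L^2(B_2)}\ .
\end{equation}

\begin{thm}\label{camp}
Let $\rho\geqslant2$ and $0<\gamma\leqslant1$. Let $A$ be symmetric and uniformly positive definite on $B_\rho\subset\mathbb{R}^3$, with:
\[
|A-I|\lesssim\jap{r}^{-\gamma}+r/\rho\ ,\qquad |\partial_xA|\lesssim\jap{r}^{-1}\ .
\]
Let $w\in C^\infty(\overline{B_\rho})$ and $f=\partial_i(A^{ij}\partial_jw)$. Then, uniformly in $\rho$:
\begin{align}
\lp{\partial_x^2w}{L^2(B(x_0,\frac14\jap{x_0}))}\ &\lesssim\ \lp{(f,\jap{r}^{-1}\partial_xw)}{L^2(B(x_0,\frac12\jap{x_0}))}\qquad\text{for }|x_0|\leqslant\tfrac12\rho\ ,\label{loc}\\
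\lp{\jap{r}^{-\frac32}\partial_xw}{\ell^\infty_rL^2(B_\rho)}\ &\lesssim\ \lp{\jap{r}^{-\frac12}(f,\rho^{-1}\partial_xw)}{\ell^1_rL^2(B_\rho)}\ .\label{lip}
\end{align}
\end{thm}

\begin{proof}
The bound \eqref{loc} is \eqref{H2}, rescaled and applied to $w$ minus its mean.

For \eqref{lip}, let $1\leqslant R\leqslant\rho$ and put $n(R)=R^{-3/2}\lp{\partial_xw}{L^2(B_R)}$. Let $w_0$ be the harmonic function in $B_R$ with the boundary values of $w$. In the next three displays all norms are in $L^2(B_R)$. Dirichlet's principle gives $\lp{\partial_xw_0}{}\leqslant\lp{\partial_xw}{}$. The difference $w_1=w-w_0\in H^1_0(B_R)$ solves $\partial_i(A^{ij}\partial_jw_1)=f-\partial_i((A^{ij}-\delta^{ij})\partial_jw_0)$. Testing against $w_1$ and using Poincar\'e's inequality:
\[
\lp{\partial_xw_1}{}\ \lesssim\ R\lp{f}{}+\lp{(A-I)\partial_xw_0}{}\ .
\]
On $B_{R/2}$ the mean value property gives $|\partial_xw_0|\lesssim R^{-3/2}\lp{\partial_xw_0}{}$. Since $\gamma<\frac32$, it follows that:
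\[
\lp{(A-I)\partial_xw_0}{}\ \lesssim\ (R^{-\gamma}+R/\rho)\lp{\partial_xw_0}{}\ .
\]
Finally, $|\partial_xw_0|^2$ is subharmonic, so its mean over $B_{R/2}$ is at most its mean over $B_R$. Combining these facts:
\[
n(R/2)\ \leqslant\ \big(1+CR^{-\gamma}+CR/\rho\big)\,n(R)+CR^{-\frac12}\lp{f}{}\ .
\]
We iterate over the radii $R=2^{-k}\rho\geqslant1$. The sum of $R^{-\gamma}+R/\rho$ over these radii is $O(1)$, so the product of the factors is bounded. Hence $\sup_Rn(R)\lesssim n(\rho)+\sum_RR^{-1/2}\lp{f}{L^2(B_R)}$. Splitting each $B_R$ into shells and summing the geometric series gives \eqref{lip}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.
\bibitem{AS} S. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, arXiv:1409.2094.
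\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.
\bibitem{BS} P. Blue and J. Sterbenz, \emph{Uniform decay of local energy and the semi-linear wave equation on Schwarzschild space}, Comm. Math. Phys. 268 (2006), 481--504.
\bibitem{C} S. Campanato, \emph{Equazioni ellittiche del II ordine e spazi $\mathcal{L}^{(2,\lambda)}$}, Ann. Mat. Pura Appl. 69 (1965), 321--381.
\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 421--432.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{KS} S. Klainerman and T. Sideris, \emph{On almost global existence for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. 49 (1996), 307--321.
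\bibitem{LS} H. Lindblad and J. Sterbenz, \emph{Global stability for charged-scalar fields on Minkowski space}, Int. Math. Res. Pap. (2006), Art. ID 52976.
\bibitem{Luk} J. Luk, \emph{A vector field method approach to improved decay for solutions to the wave equation on a slowly rotating Kerr black hole}, Anal. PDE 5 (2012), 553--625.
\bibitem{MST} J. Metcalfe, J. Sterbenz and D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, arXiv:1703.08064.
\bibitem{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu, \emph{Price's law on nonstationary space-times}, Adv. Math. 230 (2012), 995--1028.
\bibitem{Mor} C. Morawetz, \emph{The limiting amplitude principle}, Comm. Pure Appl. Math. 15 (1962), 349--361.
\bibitem{Mos} G. Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, arXiv:1509.08489.
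\bibitem{O} J. Oliver, \emph{A vector field method for non-trapping, radiating spacetimes}, arXiv:1410.5154.
\bibitem{OS} J. Oliver and J. Sterbenz, \emph{A vector field method for radiating black hole spacetimes}, Anal. PDE 13 (2020), 29--92.
\bibitem{Si} T. Sideris, \emph{Nonresonance and global existence of prestressed nonlinear elastic waves}, Ann. of Math. 151 (2000), 849--874.
\end{thebibliography}

\end{document}
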